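\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\G{\mathsf{G}}
\newcommand\V{\mathsf{V}}
\newcommand\N{\mathsf{N}}
\newcommand\M{\mathsf{M}}
\newcommand\Sy{\mathsf{S}}
\newcommand\Ht{\mathsf{H}^2}
\newcommand\SL{\mathsf{SL}(2,\R)}
\newcommand\uu{\mathsf{u}}
\newcommand\vv{\mathsf{v}}
\newcommand\ww{\mathsf{w}}
\newcommand\h{H^1(\Gamma_0,\V)}
\newcommand\PP{\mathcal{P}}
\newcommand\CC{\mathcal{C}}
\newcommand\FF{\mathcal{F}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Proper affine actions and cusps]
{Proper affine actions and cusps of hyperbolic surfaces}
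\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_0\subset\SL$ uniformize a noncompact hyperbolic surface of
finite type, with or without cusps, and let $\V$ be any
finite-dimensional representation of $\SL$. We determine the interior of
the set of proper affine deformations in $\h$, using geodesic currents
which may carry mass at the cusps. This interior is dense in the set of
proper deformations and, when nonempty, has the homotopy type of a
sphere. We then find all pairs $(\Gamma_0,\V)$ for which the set of proper
deformations is open. In particular, in every dimension $4k+3$ the theorem
of Goldman, Labourie and Margulis holds with no restriction on parabolic
elements, over the whole Fricke space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Margulis~\cite{Margulis} answered a question of Milnor~\cite{Milnor} by
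making a nonabelian free group act properly on $\R^3$ by affine maps. The
linear parts of his examples are Fuchsian groups, and Drumm~\cite{Drumm}
showed that every finitely generated free Fuchsian group occurs. One would
like to describe all proper actions with a given linear part.

Let $\Gamma_0\subset\SL$ be discrete, finitely generated, torsionfree and
nonelementary, let $\Sigma=\Gamma_0\backslash\Ht$, and let $\V$ be a
finite-dimensional real representation of $\SL$. A cocycle
$\uu\colon\Gamma_0\to\V$ defines the \emph{affine deformation}
$\gamma\cdot v=\gamma v+\uu(\gamma)$. Denote by $\PP\subset\h$ the set of
classes for which this action is proper.
Goldman, Labourie and Margulis~\cite{GLM} described $\PP$ under two
hypotheses: $\Gamma_0$ has no parabolic element, and $\V$ is irreducible.
Then $[\uu]\in\PP$ exactly when Labourie's diffusion~\cite{Labourie} of
the Margulis invariant vanishes on no geodesic current. Hence $\PP$ is
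open, and consists of two opposite convex cones if
$\dim\V\equiv3\pmod4$.

Later work has gone in two directions. For $\dim\V=3$, Charette and
Drumm~\cite{CD} defined an invariant of parabolic elements, and Choi,
Drumm and Goldman~\cite{CDG} used it in a properness criterion with cusps.
Choi~\cite{Choi} recently proved that properness is an open condition in
this dimension, even when cusps are opened. (Related work has been
announced by Danciger, Gu\'eritaud and Kassel; see~\cite{Choi}.) In higher
dimensions, Ghosh and Treib~\cite{GT} extended the criterion to Anosov
linear parts in $\mathsf{SO}(n+1,n)$. Ghosh~\cite{Ghosh} and Kassel--Smilga
(see \cite{Ghosh,BCS}) treated Anosov linear parts in other
representations, where the Margulis invariant is a vector. The Anosov
hypothesis excludes cusps.

This paper removes both hypotheses of \cite{GLM} and finds the exact range
in which the conclusion survives. Write
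\[
\V=\bigoplus_{d\ge0}\Sy^d\otimes\M_d,\qquad
\N=\bigoplus_{r\text{ odd}}\M_{2r},\qquad
\N_r=\M_2\oplus\M_6\oplus\dots\oplus\M_{2r},
\]
where $\Sy^d=\operatorname{Sym}^d\R^2$, the $\M_d$ are multiplicity spaces,
and $r$ is odd. Thus $m=\dim\N$ counts the irreducible summands of
dimension $\equiv3\pmod4$. If $m=0$ or $\Sigma$ is compact, then $\PP$ is
empty (\S\ref{sec:conclusion}). \emph{We assume that $m\ge1$ and that
$\Sigma$ is noncompact.}

A hyperbolic $\gamma\in\Gamma_0$ has a length $\ell(\gamma)$ and a Margulis
invariant $\alpha_\uu(\gamma)\in\N$. Let $y\ge1$ be the usual height
function in the cusps, extended by $1$ elsewhere, and let $\ell_r(\gamma)$
be the integral of $y^{r+1}$ over the closed geodesic of $\gamma$. For a
nonzero $\theta\in\N^*$, let $r(\theta)$ be the largest odd $r$ such that
$\theta|_{\M_{2r}}\ne0$, and put
\[
\Omega_\theta=\Big\{[\uu]\in\h \;\Big|\;
\inf_{\gamma\text{ hyperbolic}}
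\frac{\theta(\alpha_\uu(\gamma))}{\ell_{r(\theta)}(\gamma)}>0\Big\}.
\]
This is an open convex cone.

An \emph{extended current of order $r$} is a nonzero pair $(\mu,t)$, where
$\mu$ is a finite measure on the unit tangent bundle $U\Sigma$, invariant
under the geodesic flow, with $\int y^{r+1}d\mu<\infty$, and $t$ assigns a
mass $t_i\ge0$ to each cusp. Denote the set of these by $\CC_r$. The
$\N_r$-component of the Margulis invariant extends to an additive map
$\Psi^r_\uu\colon\CC_r\to\N_r$. Call a deformation \emph{stably proper} if
its class lies in the interior $\PP^\circ$ of $\PP$.

\begin{thmA}
For all $\Gamma_0$ and $\V$, the following are equivalent:
\begin{enumerate}
\item $[\uu]$ is stably proper;
\item for some odd $r$, the map $\Psi^r_\uu$ vanishes nowhere on $\CC_r$;
\item $[\uu]\in\Omega_\theta$ for some $\theta\ne0$.
\end{enumerate}
Moreover $\PP^\circ$ is dense in $\PP$ and homotopy equivalent to the
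sphere of dimension $m-1$.
\end{thmA}

The two cones of \cite{GLM} correspond to the two points of the
$0$-sphere. Our main result decides when every proper deformation is
stably proper.

\begin{thmB}
The set $\PP$ is open if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ has no cusp;
\item[(b)] the irreducible summands of $\V$ of odd dimension $>1$ are all
isomorphic;
\item[(c)] $\Sigma$ has exactly one end, and the irreducible summands of
$\V$ of dimension $\equiv3\pmod 4$ are all isomorphic.
\end{enumerate}
In these cases, if $r$ is the largest odd integer with $\M_{2r}\neq0$, then
\[
[\uu]\in\PP\iff 0\notin\Psi^r_\uu(\CC_r)\iff
\inf_{\gamma\text{ hyperbolic}}\frac{|\alpha_\uu(\gamma)|}{\ell(\gamma)}>0 .
\]
\end{thmB}

Case (a) is in the spirit of the Anosov criteria quoted above; the new
content concerns cusps. For example, suppose that $\Sigma$ has a cusp and
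that $\V=\mathfrak{sl}(k,\R)=\Sy^2\oplus\Sy^4\oplus\dots\oplus\Sy^{2k-2}$.
Then $\PP$ is open for $k=2$, is open for $k=3$ exactly when $\Sigma$ has
one end, and is never open for $k\ge4$. By case (b), the diagonal action
defined by several cocycles in $\Sy^{2r}$ is proper exactly when some
linear combination of these cocycles is proper. When $\PP$ is not open,
Theorem~A determines its interior and its closure, but we do not classify
its remaining points.

The linear part may also vary. Let $\FF\subset\operatorname{Hom}(\Gamma_0,\SL)$
consist of the lifted holonomies of complete hyperbolic structures on the
oriented surface $\Sigma$, each end being allowed to be a cusp or a funnel.

\begin{thmC}
Among the affine deformations $(\rho,\uu)$ with $\rho\in\FF$, the stably
proper ones form an open subset.
\end{thmC}

\begin{corollary*}
Let $\V$ be irreducible of dimension $4k+3$. Whether or not $\Gamma_0$
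contains parabolic elements, $\PP$ is the union of two opposite nonempty
open convex cones, defined by $\Psi^{2k+1}_\uu>0$ and $\Psi^{2k+1}_\uu<0$.
These cones form an open set over the whole Fricke space of $\Sigma$.
\end{corollary*}

Two things make cusps difficult. Winding $j$ times around a cusp
contributes a multiple of $j^{r+1}$ to the Margulis invariant, and such
contributions cannot be subdivided. We cancel them using Hilbert's solution
of Waring's problem. Also, the components of $\uu$ of nonzero weight are no
longer automatically controlled, as they are in \cite{GLM}. They can be
cancelled in case (b), but in a summand of dimension $5,9,13,\dots$ one of
them has a fixed sign and can force properness.

In \S1 we set up geodesic segments and their excursions into the cusps. In
\S2 we attach to each segment a vector which detects properness. Extended
currents are the subject of \S3, and \S4 constructs positive cocycles.
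Theorem~A is proved in \S5. The two directions of Theorem~B occupy \S6 and
\S7, and Theorem~C is proved in \S8.

\section*{Notation and Terminology}

Put $\G=\SL$ and $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. The standard
basis of $\R^2$ is $e_1,e_2$. We use the upper halfplane, with basepoint
$o=\sqrt{-1}$. A nonzero vector $(\xi_1,\xi_2)$ represents the ideal point
$\xi_1/\xi_2$. We identify $U\Sigma$ with $\Gamma_0\backslash\G/\{\pm1\}$,
so that the geodesic flow $\varphi_t$ is right multiplication by $a_t$. Put
$\kappa=\dim\V$.

Most statements concern sequences whose index is suppressed. The word
``bounded'' and the symbols $O$, $o$, $\asymp$, $\to$ refer to this index,
and we pass to subsequences freely. The notation $v\in K+O(1)$ means that
$v$ stays at bounded distance from the set $K$.

\section{Hyperbolic geometry}

\subsection{Cusps}
Number the cusps $i=1,\dots,n$, where $n\ge0$. Choose $h_i\in\G$ so that a
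peripheral subgroup of cusp $i$ is generated by
\[
p_i=\pm h_i\begin{bmatrix}1&1\\0&1\end{bmatrix}h_i^{-1}.
\]
Each $h\in\Gamma_0h_i$ defines coordinates $x+\sqrt{-1}\,y=h^{-1}z$, a
horodisc $\{y>1\}$, and a \emph{cusp vector} $\xi=he_1$. By the collar
lemma for cusps, distinct horodiscs lie at a distance bounded below by a
positive constant. We call their images in $\Sigma$ the cusps, and the
complement the \emph{thick part}. Extend $y$ by $1$ on the thick part. Then
$\log y$ is $1$-Lipschitz, and $y$ is proper on every closed
$R$-neighborhood of the convex core. After conjugating $\Gamma_0$, we may
assume that $o$ lies over the thick part of the core.

\subsection{Segments}
A \emph{segment} $\sigma=(g,T)$ is the path $ga_to$, $0\le t\le T$. Its
reverse is $\bar\sigma=(ga_Tw,T)$, where $we_1=e_2$ and $we_2=-e_1$. Let
$\tau(\sigma)$ be the time it spends in the thick part, and put
$\ell_r(\sigma)=\int_\sigma y^{r+1}dt$.

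A sequence of segments is \emph{based} if its endpoints lie over a compact
subset of $\Sigma$. Based segments stay at bounded distance from the core.
Two sequences are \emph{close} if, after translation by elements of
$\Gamma_0$, corresponding endpoints are at bounded distance. Then the
lengths differ by $O(1)$ and the paths stay at bounded distance.

An \emph{excursion} of $\sigma$ is a complete passage through a horodisc.
If $\xi$ is the cusp vector and $g^{-1}\xi=(\xi_1,\xi_2)$, define the
\emph{width} and \emph{scale} of the excursion by
\[
D=-\frac1{\xi_1\xi_2},\qquad \lambda=\frac1{\xi_1}.
\]
In the coordinates of the horodisc, the geodesic is a semicircle from some
$x_-$ to $x_-+D$, and $y^{-1}=e^{-t}\xi_1^2+e^t\xi_2^2$ along it. Hence the
excursion reaches height $|D|/2$, and its entry and exit times satisfy
\begin{equation}\label{eq:times}
e^{t_{\rm in}}\asymp\lambda^{-2},\qquad e^{t_{\rm out}}\asymp D^2\lambda^{-2}.
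\end{equation}
For $k>0$ and $|D|\ge3$, the integral of $y^k$ over the excursion is
$\asymp|D|^k$.

\subsection{Concatenation}
The following facts are standard.

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item For bounded $g,h\in\G$ there is a bounded $\gamma\in\Gamma_0$ such
that the entry $(g^{-1}\gamma h)_{11}$ has a prescribed sign and is bounded
away from $0$.
\item Given a fixed number of based segments $\sigma_1,\dots,\sigma_N$,
there is a based segment $\sigma_1*\dots*\sigma_N$ made of consecutive
pieces close to $\sigma_1,\dots,\sigma_N$.
\item A based segment with $T\to\infty$ is close to a period of the axis of
a hyperbolic element of $\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed convex cone spanned by a nonzero orbit of $\Gamma_0$ in $\R^2$
is all of $\R^2$, since $\Gamma_0$ preserves no line or pair of lines. So
each nonzero linear form takes both signs on the orbit, and compactness
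gives (1).

For (2) we may take $N=2$. By (1), translate $\sigma_2$ so that
$(g_1a_{T_1})^{-1}g_2=\pm n^-a_tn^+$ with bounded factors, where $n^-$ is
lower and $n^+$ is upper unipotent. Since $a_{T_1}n^-a_{-T_1}$ and
$a_{-T_2}n^+a_{T_2}$ are bounded, the segment
$(g_1a_{T_1}n^-a_{-T_1},\,T_1+T_2)$ is as required.

For (3), part (1) gives $\gamma\in\Gamma_0$ with $g^{-1}\gamma g=a_Tb$,
where $b$ and $1/b_{11}$ are bounded. Its trace shows that $\gamma$ is
hyperbolic of length $T+O(1)$. It moves $go$ a distance $T+O(1)$, so $go$
is at bounded distance from its axis.
\end{proof}

\section{Affine geometry}

This section reduces properness to the growth of a vector attached to each
segment, and estimates that vector.

\subsection{Margulis invariants and cusp invariants}
Write $v\in\V$ as
\[
v=\sum_{0\le l\le d}e_1^le_2^{d-l}\otimes v_{d,l},\qquad v_{d,l}\in\M_d .
\]
The coordinate $v_{d,l}$ has weight $l-d/2$ under $a_t$. The signs of the
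weights give a splitting $\V=\V^-\oplus\V^0\oplus\V^+$. Define
$\pi\colon\V\to\N$ by $\pi(v)=(v_{2r,r})_{r\text{ odd}}$. The
\emph{Margulis invariant} of $\gamma=\pm ga_{\ell(\gamma)}g^{-1}$ is
\[
\alpha(\gamma)=\alpha_\uu(\gamma)=\pi\big(g^{-1}\uu(\gamma)\big).
\]

If $p_i$ acts unipotently on $\Sy^d$, the image of $h_i^{-1}p_ih_i-1$ is
spanned by the monomials divisible by $e_1$. So the class of $\uu$ in
$H^1(\langle p_i\rangle,\Sy^d\otimes\M_d)$ is determined by the \emph{cusp
invariant}
\[
c_{i,d}=\tfrac1{d+1}\big(h_i^{-1}\uu(p_i)\big)_{d,0}\in\M_d .
\]
Otherwise $p_i-1$ is invertible on $\Sy^d$, this cohomology vanishes, and
we put $c_{i,d}=0$.

There is a smooth map $s\colon\Ht\to\V$, equivariant for the affine action,
such that on the horodisc of each $h\in\Gamma_0h_i$,
\begin{equation}\label{eq:form}
ds=h\sum_d(d+1)(xe_1+e_2)^d\otimes c_{i,d}\;dx .
\end{equation}
Indeed, for $h=h_i$ the right side is closed and $p_i$-equivariant. A
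primitive is equivariant for a cocycle on $\langle p_i\rangle$ with the
same invariants as $\uu$, hence for $\uu$ itself after adding a constant.
Extend by a partition of unity. For $\dim\V=3$, compare \cite{CD} and the
standard cusp forms of \cite{CDG}.

Define a $\Gamma_0$-invariant function on $\G$ by
\[
F(g)=g^{-1}\frac{d}{dt}\Big|_{t=0}s(ga_to).
\]
If $go$ lies in a horodisc, with coordinates $x,y$, then
$|g^{-1}h(xe_1+e_2)|=y^{1/2}$ and $|\dot x|\le y$. Therefore
\begin{equation}\label{eq:growth}
F_{d,l}=O(y^{d/2+1})\,c_{i,d}\quad\text{in cusp $i$},
\end{equation}
where the coefficient is a real number. In particular $F=O(y^\kappa)$ along
based segments.

\subsection{The displacement of a segment}
Let $\Lambda_T$ act as $a_T$ on $\V^+$ and as the identity on
$\V^-\oplus\V^0$. The \emph{displacement} of $\sigma=(g,T)$ is
\[
A(\sigma)=\Lambda_T^{-1}g^{-1}\big(s(ga_To)-s(go)\big).
\]
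Its components are integrals along $\sigma$:
\begin{equation}\label{eq:integrals}
A^-=\int_0^Ta_tF^-dt,\qquad A^0=\int_0^TF^0dt,\qquad
A^+=\int_0^Ta_{t-T}F^+dt .
\end{equation}
Put $\alpha(\sigma)=\pi A(\sigma)$. For a period of the axis of $\gamma$
this equals $\alpha(\gamma)$. For based $\sigma$, replacing $s$ by another
locally bounded equivariant map changes $A(\sigma)$ by $O(1)$.

We have $A(\bar\sigma)=-w^{-1}A(\sigma)$, and $w$ multiplies $e_1^re_2^r$
by $(-1)^r$. So reversal exchanges the sizes of $A^-$ and $A^+$, preserves
$\alpha$, and negates the rest of $A^0$.

\begin{lemma}\label{lem:proper}
The action is nonproper if and only if there is a based sequence with
$T\to\infty$ and bounded displacement. These segments may be taken to join
$o$ to points of $\Gamma_0o$.
\end{lemma}

\begin{proof}
Given such a sequence, we may assume that $g$ is bounded and
$ga_T=\gamma b$, with $b$ bounded and $\gamma\to\infty$ in $\Gamma_0$. Then
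\[
s(go)+g(A^-+A^0)=s(ga_To)-ga_TA^+=\gamma\cdot\big(s(bo)-bA^+\big),
\]
so $\gamma$ takes a bounded sequence to a bounded sequence.

Conversely, suppose that $\gamma\to\infty$ and that $v$ and $\gamma\cdot v$
are bounded. For the segment $(g,T)$ from $o$ to $\gamma o$,
\[
s(\gamma o)-s(o)=\big(\gamma\cdot v-s(o)\big)+\gamma\big(s(o)-v\big)
=g\,O(1)+ga_T\,O(1),
\]
so its displacement is bounded.
\end{proof}

\begin{lemma}\label{lem:excursion}
Let $\sigma$ be based, with endpoints in the thick part. Summing over its
excursions, each with its cusp $i$, we have
\[
A_{d,l}(\sigma)=\sum D^{l+1}\lambda^{d-2l}c_{i,d}+
\begin{cases}O(1)&\text{if }l<d/2,\\ O(1+\tau(\sigma))&\text{if }l=d/2.\end{cases}
\]
For odd $r$ we have $F_{2r,r}=\chi\,c_{i,2r}$ in cusp $i$, where $\chi$ is
a continuous nonnegative function independent of $\uu$.
\end{lemma}

\begin{proof}
Parametrize the semicircle of an excursion by $x=x_-+\omega D$, with
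$0<\omega<1$. Then $y^2=D^2\omega(1-\omega)$ and
\[
g^{-1}h(xe_1+e_2)=\omega D\lambda^{-1}e_1+(1-\omega)\lambda e_2 .
\]
By \eqref{eq:form},
\[
(g^{-1}ds)_{d,l}=D^{l+1}\lambda^{d-2l}c_{i,d}\;
(d+1)\binom dl\omega^l(1-\omega)^{d-l}\,d\omega .
\]
This gives the last assertion, by continuity in the case of vertical
geodesics. The density on the right has integral $1$ over $[0,1]$. The
excursion omits an interval of length $O(D^{-2})$ at each end, which for
$l\le d/2$ causes an error $O(|\lambda|^{d-2l})$. The entry times are
uniformly separated, so by \eqref{eq:times} these errors have bounded sum
if $l<d/2$. The number of excursions is $O(1+\tau)$. The thick part is
handled by \eqref{eq:integrals}.
\end{proof}

\subsection{Close segments}
The next estimates adapt to cusps the approximate additivity of Margulis
invariants (Margulis~\cite{Margulis}, Smilga~\cite{Smilga}).

\begin{lemma}\label{lem:close}
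Let $\sigma,\sigma'$ be close based segments with displacements $A,A'$. Let
$T$ be the length of $\sigma$, and $Y_i$ the greatest height it reaches in
cusp $i$ (zero if it does not enter). Then $|A'|=O(1+|A|)$, and
\begin{align}
|A'^{\pm}|&=O\big(1+|A^\pm|+e^{-T/2}|A|\big),\label{eq:pm}\\
A'^{\,0}-A^0&=O\big(1+|A^-|+|A^+|+e^{-T}|A^0|\big),\label{eq:zero}\\
A'_{2r,r}-A_{2r,r}&=\sum_iO(Y_i^{r+1/2})\,c_{i,2r}+O(1),\label{eq:fine}
\end{align}
where the coefficients of the $c_{i,2r}$ are real numbers.
\end{lemma}

\begin{proof}
After translation, $b=g'^{-1}g$ and $a_{-T}ba_T$ are bounded, and
\[
A'=\Lambda_{T'}^{-1}b\Lambda_TA+O(1).
\]
In $\Sy^d$, the entry of $b$ from weight $j$ to weight $j'$ is
$O(\min(1,e^{(j'-j)T}))$. Hence all entries of $\Lambda_{T'}^{-1}b\Lambda_T$
are bounded, and they are $O(e^{-|j'|T})$ if $j'<0\le j$ or $j\le0<j'$. The
entry from weight $0$ to weight $0$ is a polynomial in
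$b_{12}b_{21}=O(e^{-T})$ with constant term $1$. This proves all but
\eqref{eq:fine}.

It also shows that the left side of \eqref{eq:fine} is, up to $O(1)$, a
combination with bounded real coefficients of $e^{-T}A_{2r,r}$ and the
$A_{2r,l}$ with $l\ne r$. Each of these is the integral of some $F_{2r,l}$
against a weight at most $e^{-t}$ or at most $e^{t-T}$. Since $\log y$ is
$1$-Lipschitz, in cusp $i$ we have
\[
y^{r+1}=O\big(Y_i^{r+1/2}\min(e^{t/2},e^{(T-t)/2})\big).
\]
Now apply \eqref{eq:growth}.
\end{proof}

Call a based sequence \emph{balanced} if $A^-$ and $A^+$ are bounded and
$A^0=O(e^{T/2})$. For example, segments lying over a compact set are
balanced. By Lemma~\ref{lem:close}, a segment close to a balanced one is
balanced and has the same $A^0$ up to $O(1)$.

\begin{lemma}\label{lem:balanced}
\begin{enumerate}
\item A concatenation of a fixed number of balanced segments is balanced,
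and $A^0$ is additive up to $O(1)$.
\item If there is a balanced sequence with $T\to\infty$ and $\alpha$
bounded, then the action is nonproper.
\item Let $\sigma$ have length $T$ and bounded $A^-$. Suppose that
$\sigma,\sigma_1,\dots,\sigma_N$ are based, with displacements
$O(e^{T/2})$, where $N\ge0$ is fixed. Then any segment made of consecutive
pieces close to $\sigma,\sigma_1,\dots,\sigma_N,\bar\sigma$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
When a segment is cut into pieces $\sigma'_\nu$ starting at times $t_\nu$,
the component $A^0$ is additive and $A^-=\sum a_{t_\nu}A^-(\sigma'_\nu)$.
Moreover $a_t$ contracts $\V^-$ at least by the factor $e^{-t/2}$. With
Lemma~\ref{lem:close} this bounds $A^-$ and $A^0$ in (1) and (3), and
reversal bounds $A^+$. In (2), the segment $\sigma*\bar\sigma$ has bounded
displacement, so Lemma~\ref{lem:proper} applies.
\end{proof}

\section{Diffusing Margulis's invariant into the cusps}

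\subsection{Extended currents}
Fix an odd $r$, and let $\pi_r$ be the $\N_r$-component of $\pi$. For
$(\mu,t)\in\CC_r$ put
\[
\Psi^r_\uu(\mu,t)=\int_{U\Sigma}\pi_rF\,d\mu+\sum_it_i\,c_{i,2r}.
\]
By Poincar\'e recurrence, $\mu$ lives over the core, so the integral
converges by \eqref{eq:growth}. It depends only on $[\uu]$. Indeed, the
difference $s'$ of two choices of $s$ equals a constant
$\sum\xi^d\otimes z_d$ on each horodisc. Thus $\pi(g^{-1}s'(go))$ is
bounded over the core, and $\pi F$ changes by its derivative along the
flow.

Let $\chi_i$ be supported in cusp $i$ and equal there to the function
$\chi$ of Lemma~\ref{lem:excursion} multiplied by $\min(1,y-1)$. Over the
core,
\begin{equation}\label{eq:split}
\pi_rF=\sum_i\chi_i\,c_{i,2r}+O(y^{r-1}).
\end{equation}
The functions $1+\sum\chi_i$ and $y^{r+1}$ agree on the thick part, and
have uniformly comparable integrals over all excursions. By the ergodic
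theorem, their integrals are comparable for every finite invariant measure.
Define the \emph{mass} of $(\mu,t)$ as $\int(1+\sum\chi_i)\,d\mu+\sum t_i$.

\begin{lemma}\label{lem:compact}
The values of $\Psi_\uu^r$ on extended currents of mass one form a compact
convex set.
\end{lemma}

\begin{proof}
Convexity is clear. Let $(\mu^k,t^k)$ have mass one. Since
$\int y^{r+1}d\mu^k$ is bounded and $y$ is proper on the core, a
subsequence of $\mu^k$ converges weakly to an invariant measure $\mu$, with
convergence of the integrals of all continuous functions which are
$O(y^{r-1})$. By Fatou's lemma we may assume that
\[
t_i^k+\int\chi_i\,d\mu^k\longrightarrow t_i+\int\chi_i\,d\mu
\]
with $t_i\ge0$. Then $(\mu,t)$ has mass one, and
$\Psi^r_\uu(\mu^k,t^k)\to\Psi^r_\uu(\mu,t)$ by \eqref{eq:split}.
\end{proof}

\subsection{Positivity}
We regard $\N_r^*$ as a subspace of $\N^*$ by extending by zero.

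\begin{proposition}\label{prop:positive}
For $\theta\in\N_r^*$ the following are equivalent:
\begin{enumerate}
\item $\theta\circ\Psi^r_\uu>0$ on $\CC_r$;
\item for some $\eps>0$, we have $\theta\alpha(\gamma)\ge\eps\ell_r(\gamma)$
for all hyperbolic $\gamma$;
\item $\liminf\theta\alpha(\sigma)/\ell_r(\sigma)>0$ for every based
sequence with $T\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:compact}, applied to arclength on closed geodesics, shows
that (1) implies (2).

Assume (2), and close up $\sigma$ to an element $\gamma$ by
Lemma~\ref{lem:glue}. Then $\ell_r(\gamma)\asymp\ell_r(\sigma)\to\infty$
and $Y_i^{r+1}=O(\ell_r(\sigma))$. So \eqref{eq:fine} gives
$\theta\alpha(\sigma)=\theta\alpha(\gamma)+o(\ell_r(\sigma))$, and (3)
follows.

Assume (3). Single excursions of large width show that
$\theta(c_{i,2r})>0$. Let $(\mu,t)\in\CC_r$. Almost every orbit is
recurrent, so (3) makes the time average of $\theta\pi_rF$ positive almost
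everywhere. By Birkhoff's theorem its integral is positive unless $\mu=0$.
This proves (1).
\end{proof}

By \eqref{eq:growth} and linearity in $\uu$, we have
$|\theta\alpha_\uu(\gamma)|\le C\,\|[\uu]\|\,\ell_{r(\theta)}(\gamma)$.
Hence the convex cone $\Omega_\theta$ is open. By (3) and
Lemma~\ref{lem:proper}, it lies in $\PP^\circ$. Separating the compact
convex set of Lemma~\ref{lem:compact} from $0$ shows that conditions (2)
and (3) of Theorem~A are equivalent. Thus they imply condition (1).

\begin{lemma}\label{lem:length}
Suppose that $\Sigma$ has no cusp or that $\N=\M_{2r}$. Then $[\uu]$ lies
in some $\Omega_\theta$ if and only if
$\inf|\alpha(\gamma)|/\ell(\gamma)>0$.
\end{lemma}

\begin{proof}
One direction follows from $\ell_r\ge\ell$. For the other, the closure of
the set of ratios $\alpha(\gamma)/\ell(\gamma)$ is convex (compare
\cite{Ghosh,Sambarino}). To see this, concatenate two long segments winding
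around closed geodesics and close up the result; all these segments are
balanced. Separation now gives $\theta$ with $\theta\alpha\ge\ell$ on
hyperbolic elements. Without cusps this suffices.

If $\theta(c_{i,2r})\le0$, close up excursions of large width into cusp
$i$. By \eqref{eq:fine}, $\theta\alpha$ is bounded above on the resulting
elements while $\ell\to\infty$, a contradiction. So all $\theta(c_{i,2r})$
are positive, and Lemma~\ref{lem:excursion} gives
$\theta\alpha\ge\eps\ell_r-C\ell$. Hence $(1+C)\theta\alpha\ge\eps\ell_r$.
\end{proof}

\section{Strip deformations}

In this section $\V=\Sy^{2r}$ with $r$ odd, so that $\alpha$ and
$c_i=c_{i,2r}$ are real. We use the strip deformations of Danciger,
Gu\'eritaud and Kassel~\cite{DGK} and \v Zager Korenjak~\cite{Zager}, in
the form given by Burelle and \v Zager Korenjak~\cite{BZ}, and allow the
strips to enter cusps.

An \emph{arc} is a geodesic $\mathfrak a\subset\Ht$ each of whose endpoints
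is parabolic or lies outside the limit set. It maps properly to $\Sigma$,
so its translates are locally finite. Represent its endpoints by vectors
$\eta,\eta'$.

\begin{lemma}\label{lem:strip}
For each odd $r$ there is a cocycle $\ww_r$ in $\Sy^{2r}$ such that, for
based $\sigma=(g,T)$,
\[
\alpha_{\ww_r}(\sigma)=\sum|\zeta_1\zeta_2|^r+O(1).
\]
Here $\zeta$ runs over the vectors $g^{-1}\gamma\eta$ and
$g^{-1}\gamma\eta'$ for which $\sigma$ crosses $\gamma\mathfrak a$. The
invariant $c_i(\ww_r)$ is positive if $\mathfrak a$ has an end in cusp $i$,
and zero otherwise.
\end{lemma}

\begin{proof}
Define $s_0\colon\Ht\to\Sy^{2r}$ to be locally constant off the translates
of $\mathfrak a$, and to jump by
\[
\binom{2r}r^{-1}\big(\eta_{\rm right}^{2r}-\eta_{\rm left}^{2r}\big)
\]
when a path crosses $\gamma\mathfrak a$. Here
$\eta_{\rm right},\eta_{\rm left}$ are $\gamma\eta,\gamma\eta'$, labelled
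as seen from the path. On the arcs themselves use half of each jump. Then
$s_0$ is equivariant for a cocycle $\ww_r$. An ideal point $g\zeta$ lies to
the right of $\sigma$ exactly when $\zeta_1\zeta_2>0$. Since $r$ is odd,
computing $\alpha(\sigma)$ with $s_0$ gives the formula.

In the coordinates of cusp $i$, the number $(2r+1)c_i$ is the coefficient
of $e_2^{2r}$ in $s_0(z+1)-s_0(z)$. A high horizontal path from $z$ to
$z+1$ crosses only vertical arcs. Each has $\infty$ as its left endpoint,
and so contributes positively.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $J$ be a set of cusps which omits some end of $\Sigma$. There is a
cocycle $\vv$ in $\Sy^{2r}$ with $c_i(\vv)=0$ for $i\in J$, with
$c_i(\vv)>0$ for $i\notin J$, and with
\[
\alpha_\vv(\sigma)\ge\tau(\sigma)-O(1)
\]
for based segments in the core. If $J=\emptyset$, a positive multiple
$\vv_r$ of $\vv$ satisfies $\alpha_{\vv_r}(\gamma)\ge\ell_r(\gamma)$ for
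all hyperbolic $\gamma$.
\end{lemma}

\begin{proof}
The endpoints of arcs with no end in $J$ are dense in $\partial\Ht$. So
each segment of length one crosses such an arc transversely at an interior
point. The thick part of the core is compact. Hence finitely many of these
arcs, with their translates, give every unit segment starting there a
crossing with $|\zeta_1\zeta_2|$ bounded below. Add an arc with both ends
in cusp $i$ for each $i\notin J$. A large multiple $\vv$ of the sum of the
corresponding cocycles has the first three properties.

Applying the inequality to iterates gives
$\alpha_\vv(\gamma)\ge\tau(\gamma)$. If $J=\emptyset$,
Lemma~\ref{lem:excursion} also gives
$\alpha_\vv(\gamma)\ge\eps\ell_r(\gamma)-C\tau(\gamma)$. Combine the two.
\end{proof}

\section{Stably proper deformations}

We return to an arbitrary $\V$ and finish the proof of Theorem~A. Identify
$\N^*$ with $\N$ using inner products on the $\M_{2r}$. For
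$\theta=\sum\theta_r$ with $\theta_r\in\M_{2r}$, put
$\vv_\theta=\sum\vv_r\otimes\theta_r$. Then
$\theta\alpha_{\vv_\theta}=\sum|\theta_r|^2\alpha_{\vv_r}$. So for
$\theta\neq0$ and $\eps>0$,
\begin{equation}\label{eq:push}
\theta\alpha_\uu(\gamma)\ge0\text{ for all hyperbolic }\gamma
\quad\Longrightarrow\quad[\uu+\eps\vv_\theta]\in\Omega_\theta .
\end{equation}

\begin{lemma}\label{lem:hull}
If $0$ is a convex combination $\sum\beta_\nu\alpha(\gamma_\nu)$, then the
action is nonproper.
\end{lemma}

\begin{proof}
Concatenate segments winding $\lfloor L\beta_\nu\rfloor$ times around the
closed geodesics $\gamma_\nu$, let $L\to\infty$, and apply
Lemma~\ref{lem:balanced}.
\end{proof}

\subsection{Density}
If $[\uu]\in\PP$, Lemma~\ref{lem:hull} and separation give $\theta\ne0$
with $\theta\alpha_\uu\ge0$. By \eqref{eq:push}, $[\uu]$ lies in the
closure of $\Omega_\theta$.

\subsection{The interior}
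Suppose that $[\uu]$ lies in no $\Omega_\theta$, and fix $\eps>0$. By
\eqref{eq:push}, for each unit vector $\theta$ there is $\gamma$ with
$\theta\alpha_{\uu-\eps\vv_\theta}(\gamma)<0$. This condition is open in
$\theta$. We therefore find finitely many $\gamma_\nu$ and a partition of
unity $\beta_\nu$ on the closed unit ball such that the vector field
\[
\theta\longmapsto\sum_\nu\beta_\nu(\theta)\,
\alpha_{\uu-\eps\vv_\theta}(\gamma_\nu)
\]
points inward along the unit sphere. By Brouwer's theorem it vanishes at
some $\theta$ in the ball. Then $\uu-\eps\vv_\theta$ is nonproper by
Lemma~\ref{lem:hull}. As $\eps$ is arbitrary, $[\uu]\notin\PP^\circ$. Thus
$\PP^\circ=\bigcup\Omega_\theta$.

\subsection{The homotopy type}
For fixed $[\uu]$, the set of $\theta\neq 0$ with $[\uu]\in\Omega_\theta$
is convex, because $\ell_r$ increases with $r$. A partition of unity
subordinate to the $\Omega_\theta$ therefore gives a continuous map
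$\Theta\colon\PP^\circ\to\N\setminus\{0\}$ with
$[\uu]\in\Omega_{\Theta[\uu]}$. The straight path from $[\uu]$ to
$[\vv_{\Theta[\uu]}]$ stays in $\Omega_{\Theta[\uu]}$. The straight path
from $\theta$ to $\Theta[\vv_\theta]$ stays in the convex set attached to
$[\vv_\theta]$, and so avoids $0$. Hence $\theta\mapsto[\vv_\theta]$ is a
homotopy inverse of $\Theta$. This proves Theorem~A.

\section{Nonproper deformations}

We now show that, in cases (a), (b) and (c), a zero of $\Psi^r_\uu$
prevents properness. Throughout this section, either $\Sigma$ has no cusp or
$\N=\M_{2r}$. Put $c_i=c_{i,2r}$, and let $K\subset\N$ be the convex cone
spanned by the $c_i$, with $K=\{0\}$ if there is no cusp. By
Lemma~\ref{lem:excursion}, $\pi F$ takes values in $K$ over the cusps.

\subsection{Sums of powers}
We use Hilbert's theorem~\cite{Hilbert}: there is $N$ such that every
nonnegative integer is a sum of $N$ numbers $j^{r+1}$, with $j$ a
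nonnegative integer.

\begin{proposition}\label{prop:waring}
If there is a balanced sequence with $T\to\infty$ and
$\alpha(\sigma)\in-K+O(1)$, then the action is nonproper.
\end{proposition}

\begin{proof}
Without cusps this is Lemma~\ref{lem:balanced}(2). Otherwise put
$\delta=1/(2\kappa)$. Replacing $\sigma=(g,T)$ by a concatenation of
$\kappa$ copies, we may assume that $A^0(\sigma)=O(e^{\delta T})$.

We claim that for each cusp $i$ and integers $0\le j=O(e^{\delta T})$,
there is a balanced segment $\sigma_{i,j}$, of length tending to infinity,
with
\[
\alpha(\sigma_{i,j})=2\alpha(\sigma)+j^{r+1}c_i+O(1).
\]
For $j\le2$ take $\sigma*\bar\sigma$. For $j\ge3$, use
Lemma~\ref{lem:glue}(1) to choose $h\in\Gamma_0h_i$ so that
$b=(ga_T)^{-1}h$ and $1/b_{11}$ are bounded. In the coordinates of $h$, the
end of $\sigma$ is at bounded distance from $o$. Its initial point
$z=b^{-1}a_{-T}o$ satisfies $\operatorname{Re}z=O(1)$ and
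$\operatorname{Im}z\asymp e^{-T}$.

Let $\sigma_{i,j}$ join $z$ to $z+j$. It consists of a piece close to
$\sigma$, an excursion of width $D=(j^2+4(\operatorname{Im}z)^2)^{1/2}$,
and a piece close to $\bar\sigma$. The excursion has displacement
$O(j^\kappa)=O(e^{T/2})$, so $\sigma_{i,j}$ is balanced by
Lemma~\ref{lem:balanced}(3). Since $D^{r+1}=j^{r+1}+O(1)$,
Lemma~\ref{lem:excursion} proves the claim.

By Carath\'eodory's theorem, $\alpha(\sigma)=-\sum k_ic_i+O(1)$ with
integers $0\le k_i=O(e^{\delta T})$. For each of the $n$ cusps write
$2Nnk_i=\sum_{\nu=1}^Nj_{i\nu}^{\,r+1}$. The concatenation of the $Nn$
segments $\sigma_{i,j_{i\nu}}$ is balanced, and its invariant is
\[
2Nn\Big(\alpha(\sigma)+\sum k_ic_i\Big)+O(1)=O(1).
\]
Apply Lemma~\ref{lem:balanced}(2).
\end{proof}

\subsection{Currents on the surface}
We use a theorem of Stromquist and Woodall~\cite{SW}. Given $k$ nonatomic
probability measures on an interval and $\beta\in[0,1]$, there is a union
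of at most $k$ subintervals to which each gives mass $\beta$. Apply it to
the positive and negative parts of the coordinates of $\pi F\,dt$. It shows
that, for any segment $\sigma$, the vector $\beta\alpha(\sigma)$ is the sum
of the invariants of at most $2m$ subsegments.

\begin{proposition}\label{prop:measure}
Let $\mu$ be an invariant probability measure such that
$\mu\{y>Y\}=O(1/Y)$. If $\pi F$ is integrable and $\int\pi F\,d\mu\in-K$,
then the action is nonproper.
\end{proposition}

\begin{proof}
By the Borel--Cantelli lemma, for large $C$ the set
\[
X=\{v\in\operatorname{supp}\mu\mid y(\varphi_tv)\le C(1+t^2)
\text{ for all }t\in\R\}
\]
has measure at least $3/4$. Let $T\to\infty$, and let $\sigma(v)$ be the
segment of length $T$ starting at $v$. The set $X_T=X\cap\varphi_{-T}X$ has
measure at least $1/2$. For $v\in X_T$, the segment $\sigma(v)$ is balanced
by \eqref{eq:integrals}.

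Let $Z_T\supset X_T$ consist of the $v\in\operatorname{supp}\mu$ such that
$y\le C(1+T^2)$ on $\sigma(v)$. Its complement has measure $O(1/T)$. Since
$\pi F\in K+O(1)$, the integral of $\alpha(\sigma(v))$ over this complement
lies in $K+O(1)$. Consequently
\[
\int_{Z_T}\alpha(\sigma(v))\,d\mu(v)\in-K+O(1).
\]
The mean over $X_T$ is a convex combination of $m+1$ values, and likewise
for $Z_T\setminus X_T$. So some segment $\sigma_0$ coming from $X_T$ has
weight at least $1/(2m+2)$ in this integral. After rescaling,
\[
2\alpha(\sigma_0)+\sum_{\nu=1}^{2m+1}\beta_\nu\,\alpha(\sigma(v_\nu))
\in-K+O(1),
\]
with $v_\nu\in Z_T$ and bounded $\beta_\nu\ge0$. By the theorem of
Stromquist and Woodall, the sum over $\nu$ is the sum of the invariants of
boundedly many subsegments, with repetitions allowed.

Delete from each of these subsegments any initial or final part lying in a
cusp. Next, for each $i$, let $D_i$ be the largest absolute width of a
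remaining excursion into cusp $i$ (zero if there is none), and delete one
excursion attaining it. Every deleted part has its invariant in $K$. We are
left with boundedly many based segments $\sigma_1,\dots,\sigma_N$, of
height at most $D_i$ in cusp $i$, such that
\[
2\alpha(\sigma_0)+\sum_{\nu=1}^N\alpha(\sigma_\nu)
\in-\sum_iD_i^{r+1}c_i-K+O(1).
\]

All their displacements grow at most polynomially in $T$. Therefore
$\sigma=\sigma_0*\sigma_1*\dots*\sigma_N*\bar\sigma_0$ is balanced by
Lemma~\ref{lem:balanced}(3). Apply \eqref{eq:zero} to the two outer pieces
and \eqref{eq:fine} to the others. This gives
\[
\alpha(\sigma)\in-\sum_i\big(D_i^{r+1}+O(D_i^{r+1/2})\big)c_i-K+O(1).
\]
The coefficients in parentheses are bounded below. So
$\alpha(\sigma)\in-K+O(1)$, and Proposition~\ref{prop:waring} applies.
\end{proof}

\subsection{Currents at the cusps}
When $\mu=0$, there is no long segment of low height to place at the two
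ends. The nonzero weights must then be cancelled directly.

\begin{proposition}\label{prop:cusps}
Assume {\rm(b)}. If $\sum_{i\in I}t_ic_i=0$, where $I\ne\emptyset$ and all
$t_i>0$, then the action is nonproper.
\end{proposition}

\begin{proof}
Call a based sequence a \emph{chain} if it has the following properties. It
starts in the thick part. It has a fixed number of \emph{marked}
excursions, all into cusps of $I$, with $|D|\to\infty$. It ends with the
last of these, and spends bounded time outside them. By
Lemma~\ref{lem:excursion}, the coordinates of $A^-$ for a chain are, up to
$O(1)$, the sums
\begin{equation}\label{eq:sums}
\sum_{\text{marked}}D^j\lambda^kc_{i,d},\qquad
(j,k)=(l+1,\,d-2l),
\end{equation}
where $\M_d\ne0$ and $l<d/2$. Call these pairs $(j,k)$ the
\emph{exponents}, and $k/j$ their \emph{slopes}. Note that
$1\le j\le\kappa$, $k\ge1$ and $d=2j+k-2$. We shall build a chain for which
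all these sums are bounded.

\smallskip\noindent\emph{Extending a chain.}
Replacing $g$ by $g\left[\begin{smallmatrix}1&0\\ \delta&1\end{smallmatrix}\right]$
leaves the scale $\lambda$ of every cusp vector unchanged, and adds
$\delta\lambda^{-2}$ to $1/D$. Start with a ray from an interior point of
the thick part straight into a cusp of $I$, so that $1/D=0$. Taking
$0\neq\delta\to0$ gives a chain with one marked excursion.

Let $(g,T)$ be a chain and $i\in I$. By Lemma~\ref{lem:glue}(1) there is a
cusp vector $\xi$ of cusp $i$ such that $(ga_T)^{-1}\xi$ is bounded, with
first coordinate of prescribed sign and bounded away from $0$. For this
vector $\lambda$ has the prescribed sign, $|\lambda|\asymp e^{-T/2}$, and
$1/D=O(1)$. So a choice of $\delta=O(e^{-T})$ gives it any prescribed width
$D$ with $|D|\to\infty$. By \eqref{eq:times}, the width of an earlier
marked excursion changes by
\begin{equation}\label{eq:drift}
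O(e^{t_{\rm out}-T}),
\end{equation}
which is $O(1)$, and the new excursion begins at time $T+O(1)$. Stopping at
its end, we obtain a chain of length $T+2\log|D|+O(1)$.

An extension with $D=|\lambda|^{-1/(2\kappa)}$ is called a \emph{padding}.
Its terms $D^j\lambda^k$ all tend to $0$, and they still do after further
extensions. It multiplies the length by $1+1/(2\kappa)$, up to $O(1)$.

\smallskip\noindent\emph{Cancelling one slope.}
Fix a slope $\omega=k_0/j_0$, in lowest terms, and a chain of length $T_0$.
The exponents of slope $\omega$ have the form $q(j_0,k_0)$. Let $S_{i,q}$
be the sum of $(D^{j_0}\lambda^{k_0})^q$ over the marked excursions into
cusp $i$, evaluated after the following preparation.

Pad a bounded number of times, until the length exceeds $RT_0$, where $R$
is a large constant. The terms of the original excursions, and their
derivatives in $D$, are $O(e^{\kappa T_0})$. By \eqref{eq:drift}, all later
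extensions change these terms by $o(1)$. Also $S_{i,q}=O(e^{\kappa T_0})$.

We seek, for each $i\in I$, boundedly many real numbers
$x_{i\nu}=O(e^{\kappa T_0})$ such that
\begin{equation}\label{eq:moments}
\sum_{i\in I}\Big(S_{i,q}+\sum_\nu x_{i\nu}^q\Big)c_{i,d}=0,
\qquad d=q(2j_0+k_0)-2,
\end{equation}
for all the relevant $q$. Let $Q$ be the set of odd ones. The map
$x\mapsto(\sum_\nu x_\nu^q)_{q\in Q}$ vanishes at the point with
coordinates $\pm1,\dots,\pm|Q|$, and is a submersion there (a generalized
Vandermonde determinant is nonzero). By homogeneity it attains each value
$S$ with $x=O(1+|S|)$. So we can make every parenthesis in
\eqref{eq:moments} vanish for all odd $q$.

If $q$ is even, then $d$ is even and positive, so $d=2r$ by (b). There is
thus at most one even $q$. Let $S_i'$ be the present value of its
parenthesis, and put $B=\max S_i'/t_i$. Add to the $i$-th list a pair
$\pm x$ with $2x^q=Bt_i-S_i'$. This does not affect the odd powers, and it
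turns the left side of \eqref{eq:moments} into $B\sum t_ic_i=0$.

Discard the $x_{i\nu}$ of absolute value less than $1$, at a cost $O(1)$.
For each remaining one, extend the chain into cusp $i$ so that
$D^{j_0}\lambda^{k_0}=x_{i\nu}$. This is possible because one of $j_0,k_0$
is odd and both signs are at our disposal. Here $\lambda=O(e^{-RT_0/2})$
and $|D|\ge|\lambda|^{-\omega}$. For large $R$, a later change of $D$ by
$O(1)$ therefore alters $x_{i\nu}^q$ by $O(|x_{i\nu}^q/D|)=o(1)$. Also, for
an exponent of slope $k/j>\omega$,
\[
|D^j\lambda^k|=|x_{i\nu}|^{j/j_0}|\lambda|^{k-j\omega}=o(1).
\]
Thus the sums \eqref{eq:sums} of slope $\omega$ are now bounded. The terms
already present in them are stable under later extensions, and the new
excursions contribute $o(1)$ to the sums of larger slope.

\smallskip\noindent\emph{Conclusion.}
Treat the slopes in decreasing order. This gives a chain with bounded
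$A^-$. A marked excursion contributes $O(|D|^\kappa)$ to the displacement,
and for a padding made at time $t$ this is $O(e^{t/4})$. So after boundedly
many further paddings we have a chain $\sigma$ with $A^-=O(1)$ and
$A=O(e^{T/2})$.

By Lemma~\ref{lem:balanced}(3), $\sigma*\bar\sigma$ is balanced. By
Lemma~\ref{lem:excursion} and \eqref{eq:fine}, its invariant lies at
bounded distance from the linear span of the $c_i$ with $i\in I$. The
relation $\sum t_ic_i=0$ places this span inside $-K$. Apply
Proposition~\ref{prop:waring}.
\end{proof}

For compact surfaces the next lemma is due to Labourie~\cite{Labourie}.

\begin{lemma}\label{lem:liouville}
If $\Sigma$ has finite area and all $c_i$ vanish, then $\pi F$ has integral
zero for the Liouville measure. Consequently the action is nonproper.
\end{lemma}

\begin{proof}
For the first assertion, discard all summands except the $\Sy^{2r}$ with
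$r$ odd. Then $F$ is bounded, and
\[
b\longmapsto\int_{\Gamma_0\backslash\G}g^{-1}\big(s(gbo)-s(go)\big)\,dg
\]
is a continuous cocycle $\G\to\V$, by invariance of Haar measure. Since
$\G$ is semisimple, it equals $bv-v$ for some $v$. Take $b=a_1$ and apply
$\pi$. The second assertion follows from Proposition~\ref{prop:measure},
since $\{y>Y\}$ has area $O(1/Y)$.
\end{proof}

\subsection{Conclusion of the proof of openness}\label{sec:conclusion}
Assume (a), (b) or (c), with $r$ as in Theorem~B, and suppose that
$\Psi^r_\uu(\mu,t)=0$. If $\mu\neq0$, Proposition~\ref{prop:measure}
applies to its normalization. If $\mu=0$, then there are cusps and
$\sum t_ic_i=0$. In case (b), Proposition~\ref{prop:cusps} applies. In case
(c), the only end is a cusp and $c_1=0$, so Lemma~\ref{lem:liouville}
applies. In all cases the action is nonproper.

By Theorem~A, it follows that $\PP=\PP^\circ$ and that this set is defined
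by $0\notin\Psi_\uu^r(\CC_r)$. Lemma~\ref{lem:length} gives the last
equivalence of Theorem~B.

The cases excluded in the introduction are settled by the same arguments.
If $\Sigma$ is compact, Lemma~\ref{lem:liouville} shows that $\PP$ is
empty. If $m=0$, Lemma~\ref{lem:balanced}(2) does.

\section{Unstable proper deformations}

Suppose that (a), (b) and (c) all fail. Then $\Sigma$ has a cusp and one of
the next two propositions applies, which completes the proof of Theorem~B.
By Theorem~A and Proposition~\ref{prop:positive}, a stably proper
deformation admits $\theta$ such that
\begin{equation}\label{eq:test}
\theta\alpha(\sigma)\to+\infty\quad
\text{for every based sequence with }T\to\infty .
\end{equation}

\begin{proposition}
Suppose that $\Sigma$ has a cusp, and that $\V$ contains $\Sy^{2r}$ and
$\Sy^{2q}$ with $r<q$ both odd. Then $\PP$ is not open.
\end{proposition}

\begin{proof}
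Choose a simple geodesic arc in $\Sigma$ from cusp $1$ to itself, and let
$\ww_r,\ww_q$ be its cocycles from Lemma~\ref{lem:strip}. Take $B$ so large
that $c_1(\vv_q-B\ww_q)<0$. For nonzero $z\in\M_{2r}$ and $z'\in\M_{2q}$
put
\[
\uu=\ww_r\otimes z+(\vv_q-B\ww_q)\otimes z'.
\]
Let $\sigma$ be based with bounded displacement. Then
$\sum|\zeta_1\zeta_2|^r$ is bounded, and hence so is
$\sum|\zeta_1\zeta_2|^q$. Thus $\alpha_{\ww_q}(\sigma)$ is bounded, and
therefore $\alpha_{\vv_q}(\sigma)$ is bounded. By
Proposition~\ref{prop:positive}, so is $T$. The action is proper.

Suppose that $\theta$ satisfies \eqref{eq:test}. Wide excursions into cusp
$1$ force $\theta(z')\le0$. On the other hand, cutting $\Sigma$ along the
arc leaves a surface of nonpositive Euler characteristic. So some
$\gamma\ne1$ preserves a component of the complement of the lifted arcs.
Join a point of this convex region to its image under $\gamma^k$, and let
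$k\to\infty$. These segments cross no arc, so
\[
\theta\alpha_\uu(\sigma)=\theta(z')\,\alpha_{\vv_q}(\sigma)+O(1).
\]
This forces $\theta(z')>0$, a contradiction.
\end{proof}

In the second example, properness comes from a component of nonzero weight.

\begin{proposition}
Suppose that $\Sigma$ has a cusp and at least two ends, and that $\V$
contains $\Sy^{2r}$ and $\Sy^{2q}$ with $r$ odd and $q>0$ even. Then $\PP$
is not open.
\end{proposition}

\begin{proof}
Let $\vv$ be the cocycle in $\Sy^{2r}$ given by Lemma~\ref{lem:exist} for
$J=\{1\}$. Since $\Sigma$ has another end, $p_1$ belongs to a free basis of
$\Gamma_0$. So there is a cocycle $\vv'$ in $\Sy^{2q}$ whose invariant at
cusp $1$ equals $1$. With nonzero $z\in\M_{2r}$ and $z'\in\M_{2q}$, put
\[
\uu=\vv\otimes z+\vv'\otimes z'.
\]
Then $\alpha_\uu$ is bounded on excursions into cusp $1$, so
\eqref{eq:test} fails.

To prove properness, let $\sigma$ join $o$ to a point of $\Gamma_0o$, with
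bounded displacement. By Lemma~\ref{lem:exist}, $\tau(\sigma)$ is bounded,
and hence so is the number of excursions. Since $c_i(\vv)>0$ for $i\ne1$,
Lemma~\ref{lem:excursion} bounds the widths in the other cusps. The same
lemma then gives
\[
A_{2q,q-1}(\sigma)=\Big(\sum_{\text{cusp }1}D^q\lambda^2\Big)z'+O(1).
\]
As $q$ is even, all terms are positive, so each is bounded. By
\eqref{eq:times}, an excursion with bounded entry time therefore has
bounded width and bounded exit time. Induction along $\sigma$ shows that
$T$ is bounded. Apply Lemma~\ref{lem:proper}.
\end{proof}

\section{Opening the cusps}

We prove Theorem~C. Let $\rho_0$ be the inclusion of $\Gamma_0$, let
$[\uu_0]\in\Omega_\theta$, and put $r=r(\theta)$. It suffices to find an
open neighborhood $U$ of $(\rho_0,\uu_0)$, among deformations over $\FF$,
on which $\theta\alpha\ge0$ for all hyperbolic elements. Indeed, if
$(\rho,\uu)\in U$ and $\vv_\theta$ is constructed for $\rho$, then
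$(\rho,\uu-\eps\vv_\theta)\in U$ for small $\eps$, and \eqref{eq:push}
applies.

\subsection{Boundary maps}
Fix a free basis of $\Gamma_0$, and let $\partial\Gamma_0$ be the space of
infinite reduced words. For $\rho\in\FF$, the orbit map extends to a
continuous equivariant map $\zeta_\rho\colon\partial\Gamma_0\to\partial\Ht$,
which identifies only the pairs $\gamma^{\pm\infty}$ with $\rho(\gamma)$
parabolic (Floyd~\cite{Floyd}). All these maps are weakly monotone for the
cyclic order defined by the oriented surface. The points $\gamma^\infty$
are dense and include the endpoints of all gaps of this order. Their images
are attracting or parabolic fixed points, which vary continuously with
$\rho$. By monotonicity, $\zeta_\rho(x)$ is jointly continuous.

Let $X$ be the compact space of bi-infinite reduced words $x=(x_k)$, with
shift $S$. Put
\[
x^+=x_0x_1\cdots,\qquad x^-=x_{-1}^{-1}x_{-2}^{-1}\cdots,\qquad
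x_{[k]}=x_0\cdots x_{k-1}.
\]
Call $x$ \emph{parabolic} if $\zeta_{\rho_0}(x^-)=\zeta_{\rho_0}(x^+)$.
There are finitely many such words, all periodic. Let $N\ge1$ be a common
period. Define
\[
f(\rho,\uu,x)=\theta\pi\big(g^{-1}\uu(x_{[N]})\big),\qquad
g0=\zeta_\rho(x^-),\quad g\infty=\zeta_\rho(x^+),
\]
and put $f=+\infty$ if these two points coincide. When they are distinct,
the cocycle identity gives
\begin{equation}\label{eq:telescope}
\sum_{k=0}^{L-1}f(\rho,\uu,S^kx)=
\sum_{k=0}^{N-1}\theta\pi\,g^{-1}\big(\uu(x_{[L+k]})-\uu(x_{[k]})\big).
\end{equation}
If $x$ has period $L$, this equals $N\theta\alpha(x_{[L]})$.

\begin{lemma}\label{lem:continuous}
As a map to $(-\infty,+\infty]$, the function $f$ is continuous at every
point $(\rho_0,\uu_0,x)$.
\end{lemma}

\begin{proof}
Only parabolic $x$ need attention. Then
$x_{[N]}=\pm h\left[\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right]h^{-1}$
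with $k\ne0$ and $h\in\Gamma_0h_i$. Let $(\rho,\uu,x')$ approach
$(\rho_0,\uu_0,x)$ with $f$ finite, and let $\xi,\eta$ be the columns of
$g^{-1}h$. Both endpoints of the geodesic tend to $h\infty$, so
$\xi_1=o(\eta_1)$ and $\xi_2=o(\eta_2)$. Since the determinant is $1$, we
get $|\eta_1\eta_2|\to\infty$. Expanding in monomials gives
\[
f=(2r+1)\binom{2r}r\,k\,(\eta_1\eta_2)^r\big(\theta(c_{i,2r})+o(1)\big),
\]
where $c_{i,2r}$ belongs to $\uu_0$. By Proposition~\ref{prop:positive},
$\theta(c_{i,2r})>0$.

The sign of $\eta_1\eta_2$ records the side of the geodesic on which $h0$
lies. For a fixed $b\in\partial\Gamma_0\setminus\{x^\pm\}$, the point
$\zeta_\rho(b)$ eventually lies on the same side. So this sign is
determined by the cyclic order of $x^-,x^+,b$. To compute it, take
$\rho=\rho_0$ and $x'^\pm=x_{[N]}^{\pm L}b$ with $L$ large. In the
coordinates of $h$, the geodesic passes over $0$ from left to right if
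$k>0$, and from right to left if $k<0$. Thus $k\eta_1\eta_2>0$. Since $r$
is odd, $f\to+\infty$.
\end{proof}

\subsection{Conclusion of the proof}
We claim that for each $x\in X$, the left side of \eqref{eq:telescope} is
positive at $(\rho_0,\uu_0)$ for some $L$. If $S^Lx$ accumulates only on
parabolic words, its terms tend to $+\infty$ by
Lemma~\ref{lem:continuous}. Otherwise, along a subsequence, the points
$x_{[L]}o$ stay at bounded distance from the geodesic of $x$ and tend to
its forward end. The right side of \eqref{eq:telescope} is then
$N\theta\alpha(\sigma)+O(1)$ for a based sequence $\sigma=(g,T)$ with
$T\to\infty$. This tends to $+\infty$ by Proposition~\ref{prop:positive}.

By Lemma~\ref{lem:continuous} and compactness of $X$, there is an open
neighborhood $U$ of $(\rho_0,\uu_0)$ on which the claim still holds for
every $x$. Iterating it along a periodic word gives arbitrarily long
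positive sums. Hence $\theta\alpha(\gamma)\ge0$ whenever $(\rho,\uu)\in U$
and $\rho(\gamma)$ is hyperbolic. This proves Theorem~C.

For irreducible $\V$ of dimension $4k+3$, condition (b) holds and $\N=\R$.
Theorems A and B give $\PP=\Omega_1\cup\Omega_{-1}$, and these cones are
nonempty by Lemma~\ref{lem:exist}. With Proposition~\ref{prop:positive} and
Theorem~C, this proves the Corollary.

\makeatletter\renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother
\end{document}
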